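\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\g}{\gamma}
\newcommand{\La}{\Lambda}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{Cusps of the caustics of the Euler top}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
We solve the analogue of Jacobi's four-cusp problem for a free rigid body with three distinct moments of inertia. Its motions are the geodesics of a left-invariant metric on $SO(3)$, and we determine the singularities of the conjugate loci of all orders. Away from four rotations, they are ordinary cuspidal edges and hyperbolic umbilics; swallowtails never occur. The conjugate loci come in pairs, and each pair has exactly three cuspidal curves, like the evolute of an ellipsoid. The classification of singularities is proved for every left-invariant Riemannian or contact sub-Riemannian metric without rotational symmetry on a three-dimensional unimodular Lie group.
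\end{abstract}

\section{Introduction and statement of results}\label{sec:intro}

Jacobi integrated both the geodesic flow on an ellipsoid and the free rotation of a rigid body. For the first system he also described the conjugate locus of a general point: it has four cusps, like the evolute of an ellipse \cite{Ja}. This claim, his \emph{Last Geometric Statement}, is now a theorem of Itoh and Kiyohara \cite{IK1}. They later showed that, on ellipsoids of higher dimension, the singularities of the first conjugate locus of a general point are cuspidal edges and points of type $D_4^+$ \cite{IK2}. Bor, Spivakovsky and Tabachnikov \cite{BST} studied the corresponding caustics of all orders for the billiard in an ellipse; see also \cite{Us}.

We ask the same question about the second system, the \emph{Euler top}. Its motions are the geodesics of a left-invariant metric on $SO(3)$, or on the double cover $SU(2)$. When two moments of inertia are equal, the geodesics are given by elementary functions. The conjugate locus in that case was described by Bates and Fass\`o \cite{BF}; see also \cite{Sa,PS}. When the three moments are distinct, every geodesic is known to have a conjugate point \cite{LLP}. To our knowledge, however, the singularities have not been determined, even for the first conjugate locus.

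A generic caustic in dimension three has cuspidal edges and three kinds of isolated singularities: swallowtails, elliptic umbilics and hyperbolic umbilics \cite{AGV}. The evolute of a triaxial ellipsoid is much simpler. It has two sheets, which meet at hyperbolic umbilics, and three cuspidal curves, one in each plane of symmetry. Jacobi's problem for the top is to decide whether its caustics are equally simple, for all moments of inertia and all orders.

\medskip

It costs little to work in a wider setting. Let $G$ be a connected three-dimensional unimodular Lie group with a left-invariant metric, Riemannian or contact sub-Riemannian. In a suitable basis $e_1,e_2,e_3$ of its Lie algebra $\fg$, the bracket and the Hamiltonian are
$$
[x,y]=\La(x\times y),\qquad H(m)=\tfrac12\, m\cdot Am,
$$
with $\La=\diag(\lambda_1,\lambda_2,\lambda_3)$ and $A=\diag(a_1,a_2,a_3)$; see \cite{Mi,AB}. In the Riemannian case all the $a_i$ are positive. In the sub-Riemannian case $a_1,a_2>0$, $a_3=0$ and $\lambda_3\ne0$. For the top, $\La$ is the identity and the $1/a_i$ are the moments of inertia.

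The geodesics are given by the \emph{Euler equation}
\begin{equation}\label{eq:euler}
\dot m=\La m\times Am,\qquad \g^{-1}\dot\g=Am .
\end{equation}
In coordinates, $\dot m_i=d_im_jm_l$, where $(i,j,l)$ is a cyclic permutation of $(1,2,3)$ and $d_i=\lambda_ja_l-\lambda_la_j$. We call the metric \emph{triaxial} if $d_1d_2d_3\neq0$. The other metrics have a rotational symmetry.

Unit speed geodesics have their momenta on the surface $\E=\{m\cdot Am=1\}$. This surface has an invariant singular foliation by the level curves of $m\cdot\La m$. Its \emph{leaves} are the orbits of the Euler equation, known in mechanics as polhodes. Its singular points, the \emph{steady} momenta, are the equilibria. We say that $w\in T_\mu\E$ is \emph{tangent to the foliation} if $\La\mu\cdot w=0$. At a steady point every vector is tangent.

Let $\g(t)=\Exp(\mu,t)$ be the geodesic with $\g(0)=e$ and $m(0)=\mu\in\E$. The point $\Exp(\mu,T)$, $T>0$, is \emph{conjugate} if $d\Exp$ has a nonzero kernel at $(\mu,T)$. This kernel lies in $T_\mu\E$, and its dimension is the \emph{multiplicity}. Finally, let $Z$ be the set of $g\in G$ such that conjugation by $g$ is an isometry. For a triaxial metric this is a discrete subgroup. In $SO(3)$ it consists of the identity and the half-turns about the three principal axes.

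\begin{theorem}\label{thm:one}
Let the metric be triaxial, and let $g=\Exp(\mu,T)\notin Z$ be a conjugate point of any order.
\begin{enumerate}[(1)]
\item If the multiplicity is one and the kernel is not tangent to the foliation, then $\Exp$ has a fold at $(\mu,T)$.
\item If the multiplicity is one and the kernel is tangent to the foliation, then $\Exp$ has an ordinary cusp at $(\mu,T)$.
\item If the multiplicity is two, then $(\mu,T)$ is a hyperbolic umbilic.
\end{enumerate}
In the last two cases the momentum $m(T/2)$ lies in a coordinate plane.
\end{theorem}

These singularities are defined in Section \ref{sec:sing}. The corresponding branch of the caustic is smooth in case (1) and has a semicubical edge in case (2).

\begin{remark}
\begin{enumerate}[(a)]
\item For a non-steady motion the theorem has a mechanical meaning. Cases (2) and (3) occur exactly when the angular velocity \emph{in space} returns to its initial value. See equation \eqref{eq:shift}.

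\item The points of $Z$ must be excluded, because a whole leaf of geodesics may focus at such a point. Swallowtails and elliptic umbilics do not occur there either. See Section \ref{sec:foci}.

\item The theorem covers all triaxial metrics on $SL(2,\R)$, all non-flat left-invariant metrics on the group $E(2)$ of motions of the plane, and all left-invariant metrics on Sol. For the geodesics of the standard metric of Sol, see \cite{CS}.

\item A sub-Riemannian metric is triaxial when Agrachev's invariant $\chi$ is nonzero. It is then known that, \emph{near the identity}, the first caustic consists of two cones with four cuspidal edges each \cite{Ag,EGK}. Theorem \ref{thm:one} is global and applies to every order. For bounds on the first conjugate time on $E(2)$, see \cite{Sac}.

\item In case (3) we determine the type $D_4^+$ of the generating function. We do not claim that its unfolding is versal. Nor do we study the intersections of different branches of the caustic.
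\end{enumerate}
\end{remark}

For the top we can also count and locate the cuspidal edges. Realize $SU(2)$ as the unit quaternions $q_0+q_1\mathbf i+q_2\mathbf j+q_3\mathbf k$, so that $Z=\{\pm1,\pm\mathbf i,\pm\mathbf j,\pm\mathbf k\}$. Let $T_1(\mu)\le T_2(\mu)\le\dots$ be the conjugate times, listed with multiplicity. The graph $\Sigma_n\subset\E\times\R$ of $T_n$ is mapped by $\Exp$ onto the \emph{$n$-th caustic}.

\begin{theorem}\label{thm:two}
For a triaxial Riemannian metric on $SU(2)$ and every $k\ge1$, the following holds.
\begin{enumerate}[(1)]
\item All the $T_n$ are finite, and $T_{2k-1}\le T_{2k}<T_{2k+1}$. The sheets $\Sigma_{2k-1}$ and $\Sigma_{2k}$ meet.
\item The union $\Sigma_{2k-1}\cup\Sigma_{2k}$ contains three closed analytic curves $C_{1,k}$, $C_{2,k}$, $C_{3,k}$. Outside $\Exp^{-1}(Z)$, their points are ordinary cusps or hyperbolic umbilics, and all other points of the two sheets are folds.
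\item The curve $\Exp(C_{i,k})$ lies on the great sphere $q_i=0$. Exactly four points of the three curves lie over each closed leaf of $\E$.
\end{enumerate}
\end{theorem}

The curves $C_{i,k}$ are given explicitly by equation \eqref{eq:psi}.

\medskip

Our starting point is an idea of \cite{BST}. There the cusps of a billiard caustic are viewed as inflection points of a curve in phase space, the image of a ``line''. An inflection point at which this curve is tangent to the invariant foliation survives the integrable dynamics. We show that the Euler equation has the same property, and that it has a converse: at every other point the curve is bent in a definite direction (Proposition \ref{prop:infl}). We then show that this bending determines the singularity of the three-dimensional exponential map (Proposition \ref{prop:order}). No elliptic functions are needed. The reflections that locate the cusps are the symmetries used by Sachkov and his coauthors to find Maxwell points \cite{Sac,BS}.

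Section \ref{sec:prelim} collects what we need about geodesics and singularities. The two theorems are proved in Sections \ref{sec:pfone} and \ref{sec:pftwo}. Section \ref{sec:misc} gives some complements and open questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Euler equation}

We identify $\fg$ and $\fg^*$ with $\R^3$, so that the dot product is their pairing. Since $\Ad_g$ is an automorphism of determinant 1,
\begin{equation}\label{eq:ad}
\Ad_g\La\Ad_g^{\top}=\La,\qquad \Ad_g^\top(\adj\La)\Ad_g=\adj\La ,
\end{equation}
where $\adj\La=\diag(\lambda_2\lambda_3,\lambda_3\lambda_1,\lambda_1\lambda_2)$ is the adjugate matrix. The law of conservation of momentum reads $m(t)=\Ad_{\g(t)}^\top\mu$. The angular velocity in space is
$$
\omega=\dot\g\g^{-1}=\Ad_\g Am,\qquad\mbox{with}\quad \mu\cdot\omega=1,\quad \dot\omega=\Ad_\g A\dot m .
$$

A \emph{sign matrix} is a diagonal matrix $R$ with entries $\pm1$. If $m(t)$ solves the Euler equation, then so does $Rm(t)$ when $\det R=1$, and so does $Rm(-t)$ when $\det R=-1$.

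For a triaxial metric the steady momenta lie on the coordinate axes. We also have the following description of $Z=\{g:\Ad_gA\Ad_g^\top=A\}$.

\begin{lemma}\label{lem:Z}
For a triaxial metric, $g\in Z$ if and only if $\Ad_g$ is a sign matrix. The subgroup $Z$ is discrete.
\end{lemma}

\begin{proof}
If $g\in Z$, then $\Ad_g^\top$ preserves the forms $A$ and $\La$. The form $\lambda_iA-a_i\La$ has the diagonal entries $0,d_l,-d_j$ in positions $i,j,l$, so its kernel is the $i$-th axis. Hence $\Ad_g$ is diagonal. Its entries are $\pm1$, since $(a_i,\lambda_i)\ne(0,0)$. The converse is clear. At most one $\lambda_i$ vanishes, so $\fg$ has trivial center and $Z$ is discrete.
\end{proof}

\subsection{Families of geodesics}

Let $\mu(v)$ be a regular curve in $\E$, and let $\g(t,v)$, $m(t,v)$ be the corresponding solutions of \eqref{eq:euler}. Set
$$
w=m_v,\qquad \sigma=\g_v\g^{-1},\qquad \nu=\La m\cdot w,\qquad Q=\int_0^T w\cdot Aw\,dt .
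$$
Thus $\sigma$ is the Jacobi field, moved to the identity by right translation. We always represent tangent vectors to $G$ in this way. The function $\nu=\frac12\partial_v(m\cdot\La m)$ does not depend on $t$. It vanishes exactly where the curve is tangent to the foliation.

For every family of covectors $\eta(v)$ one has
\begin{equation}\label{eq:cov}
\partial_v(\Ad_\g^\top\eta)=\Ad_\g^\top(\eta_v+\La\eta\times\sigma).
\end{equation}
Consequently
\begin{equation}\label{eq:jac}
w=\Ad_\g^\top(\mu_v+\La\mu\times\sigma),\qquad \dot\sigma=\Ad_\g Aw,\qquad \mu\cdot\sigma=0 .
\end{equation}
The second equation is the standard formula for the variation of $\g^{-1}\dot\g$. The third is the Gauss lemma; it follows from $\mu\cdot\dot\sigma=m\cdot Aw=0$.

The differential of $\Exp$ sends $(\mu_v,\tau)$ to $\sigma(T)+\tau\omega(T)$. Pairing with $\mu$, we see that its kernel consists of the vectors $(\mu_v,0)$ with $\sigma(T)=0$.

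\begin{lemma}\label{lem:jac}
Let $g=\g(T)$, where $T>0$.
\begin{enumerate}[(a)]
\item One has $Q>0$.
\item If $\sigma(T)=0$, then $\mu\cdot\La\mu\ne0$.
\item If $\mu\cdot\La\mu\ne0$, then $\sigma(T)=0$ if and only if $w(T)=\Ad_g^\top w(0)$.
\item If $\sigma(T)=0$, then the covector $\ell=w(0)$ annihilates the image of $d\Exp$, and $\ell\cdot\dot\sigma(T)=w(T)\cdot Aw(T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Only the sub-Riemannian case needs an argument. If $Aw\equiv0$, then $w=w_3e_3$, and the linearized Euler equation gives $\dot w_3e_3=\lambda_3w_3\,e_3\times Am$. The vector $e_3\times Am$ is nonzero and orthogonal to $e_3$. Hence $w\equiv0$, a contradiction.

(b) By \eqref{eq:jac}, $w\cdot Aw=\mu_v\cdot\dot\sigma+\det(\La\mu,\sigma,\dot\sigma)$. If $\mu\cdot\La\mu=0$, the three vectors in the determinant are orthogonal to $\mu$, so it vanishes. Then $Q=\mu_v\cdot\sigma(T)=0$, contrary to (a).

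(c) The stated equality means that $\sigma(T)$ is a multiple of $\La\mu$. Since $\mu\cdot\sigma=0$, this multiple is zero. The converse is immediate from \eqref{eq:jac}.

(d) Let $\tilde w,\tilde\sigma$ belong to a second variation of the same geodesic. By \eqref{eq:jac}, the function
$$
w(0)\cdot\tilde\sigma-\tilde w(0)\cdot\sigma+\det(\La\mu,\sigma,\tilde\sigma)
$$
has derivative $w\cdot A\tilde w-\tilde w\cdot Aw=0$, and it vanishes at $t=0$. Thus $\ell\cdot\tilde\sigma(T)=0$. Since $\Ad_g^\top\ell=w(T)$, we also have $\ell\cdot\omega(T)=w(T)\cdot Am(T)=0$ and $\ell\cdot\dot\sigma(T)=w(T)\cdot Aw(T)$.
\end{proof}

\subsection{Folds, cusps, umbilics}\label{sec:sing}

\begin{definition}
A germ of a map $\R^3\to\R^3$ is a \emph{fold} if it has the form $(x^2,y,z)$ in suitable coordinates in the source and the target. It is an \emph{ordinary cusp} if it has the form $(x^3+xy,y,z)$.
\end{definition}

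A germ with a one-dimensional kernel can be written as $(\phi(x,y,z),y,z)$, where the Jacobian $\phi_x$ vanishes at the origin. We use the criterion of Whitney and Morin \cite[Chapter VII]{GG}: the germ is a fold if $\phi_{xx}\neq0$ at the origin, and it is an ordinary cusp if
\begin{equation}\label{eq:morin}
\phi_{xx}=0,\qquad\phi_{xxx}\ne0,\qquad d\phi_x\neq0
\end{equation}
at the origin.

Now consider a conjugate point of multiplicity two. For a curve $\mu(v)$ in $\E$ with initial velocity $\ell$, we have $\Exp(\mu(v),T)=g+cv^2+O(v^3)$. By Lemma \ref{lem:jac}(d), the number $\kappa(\ell)=\ell\cdot c$ depends only on $\ell$. It is a cubic form on the kernel.

\begin{definition}
The conjugate point is a \emph{hyperbolic umbilic} if $\kappa$ is the product of a nonzero linear form and a definite quadratic form.
\end{definition}

This is the usual notion. The map $\Exp$ is Lagrangian, so near the point it has a generating family $F(x,q)$, with $x\in\R^2$, $q\in G$ and $F_{xx}=0$ at the point. Differentiating $F_x=0$ twice along the curve gives $2\kappa=-F_{xxx}$. The condition on $\kappa$ therefore says that $F(\cdot,g)$ has a critical point of type $D_4^+$; see \cite{AGV}.

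\section{Proof of Theorem \ref{thm:one}}\label{sec:pfone}

\subsection{Inflection points}

For fixed $t$, the curve $v\mapsto m(t,v)$ projects to a regular curve in the projective plane. Its inflection points are the zeros of
$$
D(t,v)=\det(m,m_v,m_{vv}).
$$

\begin{prop}\label{prop:infl}
One has $\dot D=3\nu\,(w\cdot Aw)$. Hence $D(T,v)-D(0,v)=3\nu Q$.
\end{prop}

Where $\nu=0$, an inflection point stays an inflection point. This is the counterpart of Lemma 2 of \cite{BST}. Where $\nu\ne0$, the function $D$ is strictly monotone in $t$.

\begin{proof}
Let $f(m)=\La m\times Am$, and let $N$ be the Jacobian matrix of $f$ at $m$. It has trace zero, since $f_i$ does not depend on $m_i$. As $f$ is homogeneous quadratic,
$$
\dot m=Nm-f(m),\qquad \dot m_v=Nm_v,\qquad \dot m_{vv}=Nm_{vv}+2f(m_v).
$$
The terms with $N$ contribute $(\tr N)D=0$ to $\dot D$. Therefore
$$
\dot D=-\det(f(m),w,m_{vv})+2\det(m,w,f(w)).
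$$
Differentiating $m\cdot Am=1$ twice gives $Am\cdot w=0$ and $Am\cdot m_{vv}=-w\cdot Aw$. Hence $f(m)\times w=\nu Am$, and the first determinant is $-\nu\,(w\cdot Aw)$. The second is
$$
(m\times w)\cdot(\La w\times Aw)=(m\cdot\La w)(w\cdot Aw)-(m\cdot Aw)(w\cdot\La w)=\nu\,(w\cdot Aw).\qedhere
$$
\end{proof}

Next we relate $D$ to the exponential map.

\begin{prop}\label{prop:order}
Let $(\mu(v),t(v))$ be a curve through $(\mu,T)$ with $\ell=\mu_v(0)\neq0$, and suppose that
$$
\Exp(\mu(v),t(v))=g+cv^r+O(v^{r+1}),\qquad r\ge2 .
$$
Then $t(v)=T+O(v^r)$ and
\begin{equation}\label{eq:order}
3Q\,\nu(v)=r(r-1)\,(\mu\cdot\La\mu)\,(\ell\cdot c)\,v^{r-2}+O(v^{r-1}),
\end{equation}
where $Q$ and $\mu$ are evaluated at $v=0$.
\end{prop}

\begin{proof}
The velocity of the image curve is $\sigma+t_v\omega=O(v^{r-1})$. Pairing it with $\mu(v)$ gives $t_v=O(v^{r-1})$. Replacing $t(v)$ by $T$ changes $c$ by a multiple of $\omega(T)$, which is annihilated by $\ell$. So we may assume that $t(v)\equiv T$. Then, at time $T$,
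$$
\sigma=O(v^{r-1}),\qquad \sigma_v=r(r-1)c\,v^{r-2}+O(v^{r-1}).
$$
Apply \eqref{eq:cov} twice. Modulo $O(v^{r-1})$, the vectors $m,m_v,m_{vv}$ at time $T$ are the images under $\Ad_\g^\top$ of
$$
\mu,\qquad \mu_v,\qquad \mu_{vv}+\La\mu\times\sigma_v .
$$
Since $\det\Ad_\g=1$, we obtain, with the same error,
$$
D(T,v)-D(0,v)\equiv\det(\mu,\mu_v,\La\mu\times\sigma_v)=(\mu\cdot\La\mu)(\mu_v\cdot\sigma_v)-\nu\,(\mu\cdot\sigma_v).
$$
The last term is $O(v^{r-1})$, because $\mu\cdot\sigma_v=-\mu_v\cdot\sigma$. Now use Proposition \ref{prop:infl} and $Q>0$.
\end{proof}

By Lemma \ref{lem:jac}, the factors $Q$ and $\mu\cdot\La\mu$ in \eqref{eq:order} are nonzero.

\subsection{Reduction to three cases}

Suppose that the multiplicity is one. Write $\Exp=(\phi(x,y,z),y,z)$, and take the $x$-axis of the source as the curve in Proposition \ref{prop:order}. Its image lies on the first axis of the target. This axis is transverse to the image of $d\Exp$, so $\ell$ does not vanish on it. Taking $r=2$ and then $r=3$, we get
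\begin{equation}\label{eq:crit}
\begin{aligned}
\phi_{xx}\ne0\quad&\Longleftrightarrow\quad\nu(0)\neq0;\\
\mbox{if }\nu(0)=0,\mbox{ then}\qquad\phi_{xxx}\ne0\quad&\Longleftrightarrow\quad\nu'(0)\ne0 .
\end{aligned}
\end{equation}

The Jacobian of $\Exp$ is a nonzero multiple of $\det(\sigma,\tilde\sigma,\omega)$, where $\tilde\sigma$ is a second Jacobi field. Its $t$-derivative at $T$ is $\det(\dot\sigma,\tilde\sigma,\omega)$. By Lemma \ref{lem:jac}(d),
\begin{equation}\label{eq:dJ}
Aw(T)\ne0\quad\Longrightarrow\quad d\phi_x\ne0 .
\end{equation}
In the Riemannian case the hypothesis of \eqref{eq:dJ} always holds.

There are three possibilities.
\begin{enumerate}[{\bf 1.}]
\item The kernel contains no nonzero vector tangent to the foliation.
\item The momentum $\mu$ is not steady, and the kernel contains $\dot\mu=\La\mu\times A\mu$.
\item The momentum $\mu$ is steady.
\end{enumerate}

\paragraph{Case 1.} Here the multiplicity is one and $\nu(0)\ne0$. By \eqref{eq:crit}, the point is a fold.

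\paragraph{Case 2.} Let $m(t)$ be the solution with $m(0)=\mu$. It parametrizes the leaf through $\mu$, and the image of this leaf at time $T$ is the curve
$$
E(v)=\Exp(m(v),T)=\g(v)^{-1}\g(v+T).
$$
Its velocity is
\begin{equation}\label{eq:shift}
E_vE^{-1}=\Ad_{\g(v)}^{-1}\bigl(\omega(v+T)-\omega(v)\bigr).
\end{equation}
So Case 2 means that $\omega(T)=\omega(0)$, that is,
\begin{equation}\label{eq:return}
\Ad_gAm(T)=A\mu .
\end{equation}
The corresponding variation is $w=\dot m$, so \eqref{eq:jac} gives $\dot m(T)=\Ad_g^\top\dot\mu$.

\begin{lemma}\label{lem:mid}
In Case 2, if $g\notin Z$, then $m(T-t)=Rm(t)$, where $R$ is the reflection in a coordinate plane. In particular, $m(T/2)$ lies in this plane and $w(T/2)$ is normal to it.
\end{lemma}

\begin{proof}
Consider the three quadratic forms
$$
\sum a_im_i^2,\qquad\sum\lambda_im_i^2,\qquad Am\cdot(\adj\La)Am=\sum\lambda_j\lambda_la_i^2m_i^2 .
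$$
Each takes the same value at $\mu$ and at $m(T)$. The first two are integrals of motion, and for the third this follows from \eqref{eq:ad} and \eqref{eq:return}. The determinant of their coefficients is $d_1d_2d_3\neq0$. Hence $m_i(T)^2=\mu_i^2$ for all $i$, and $m(T)=R\mu$ for some sign matrix $R$. If a coordinate of $\mu$ vanishes, we choose $R$ with $\det R=-1$.

Suppose that $\det R=1$. Then all coordinates of $\mu$, and hence of $\dot\mu$, are nonzero, so $\La\dot\mu\ne0$. The matrix $\Phi=\Ad_gR$ satisfies
$$
\det\Phi=1,\qquad\Phi\La\Phi^\top=\La,\qquad \Phi A\mu=A\mu,\qquad\Phi\La\mu=\La\mu .
$$
The vectors $A\mu$ and $\La\mu$ span $\dot\mu^\perp$. Therefore $\Phi=I+x\dot\mu^\top$ for some $x$, and $\det\Phi=1$ gives $x\cdot\dot\mu=0$. The equation $\Phi\La\Phi^\top=\La$ becomes
$$
x(\La\dot\mu)^\top+(\La\dot\mu)x^\top+(\dot\mu\cdot\La\dot\mu)\,xx^\top=0 .
$$
Applying this matrix to $\dot\mu$ gives $(\dot\mu\cdot\La\dot\mu)x=0$, so the last term vanishes. As $\La\dot\mu\neq0$, the remaining equation forces $x=0$. Thus $\Ad_g=R$ and $g\in Z$, a contradiction.

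So $\det R=-1$. The solutions $m(T-t)$ and $Rm(t)$ of the time-reversed Euler equation agree at $t=0$, and hence coincide. Then $R$ fixes $m(T/2)\ne0$, so it is a reflection. Finally, $R\dot m(T/2)=-\dot m(T/2)$.
\end{proof}

\begin{lemma}\label{lem:second}
In Case 2, if $g\notin Z$, then $\dot\omega(T)\ne\dot\omega(0)$.
\end{lemma}

\begin{proof}
Suppose that $\dot\omega(T)=\dot\omega(0)$, and set $A'=\Ad_gA\Ad_g^\top$. Then
$$
A'\mu=\Ad_gAm(T)=A\mu,\qquad A'\dot\mu=\Ad_gA\dot m(T)=A\dot\mu .
$$
Both matrices are symmetric, so $A'=A+b\,xx^\top$, where $x=\mu\times\dot\mu\ne0$ and $b\in\R$. We have $\det A'=\det A$ and, by \eqref{eq:ad}, $\tr(A'\adj\La)=\tr(A\adj\La)$. These equalities say that
$$
b\,x\cdot(\adj A)x=0,\qquad b\,x\cdot(\adj\La)x=0 .
$$
For a symmetric matrix $S$, the number $x\cdot(\adj S)x$ is the Gram determinant of $\mu,\dot\mu$ with respect to $S$. Since $\dot\mu$ is orthogonal to $A\mu$ and $\La\mu$, we get
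$$
b\,(\dot\mu\cdot A\dot\mu)=0,\qquad b\,(\mu\cdot\La\mu)(\dot\mu\cdot\La\dot\mu)=0 .
$$
If $A\dot\mu\neq0$, the first equation gives $b=0$. Otherwise the metric is sub-Riemannian and $\dot\mu$ is a multiple of $e_3$. Then $\dot\mu\cdot\La\dot\mu\neq0$, and the second equation gives $b=0$ by Lemma \ref{lem:jac}(b). Thus $A'=A$, that is, $g\in Z$.
\end{proof}

We can now finish Case 2. If the multiplicity is two, Proposition \ref{prop:order} with $r=2$ gives
\begin{equation}\label{eq:cubic}
\kappa(\ell)=\frac{3}{2\,\mu\cdot\La\mu}\,(\La\mu\cdot\ell)\,Q(\ell).
\end{equation}
The linear form $\La\mu\cdot\ell$ on $T_\mu\E$ is nonzero, because $\mu$ is not steady. The quadratic form $Q$ is positive definite. So the point is a hyperbolic umbilic.

Let the multiplicity be one, and let $(\mu(v),t(v))$ be the $x$-axis, as above. Since $\nu(0)=0$, we have $\phi_{xx}=0$, and Proposition \ref{prop:order} applies with $r=3$. Suppose that $\nu'(0)=0$. Then $\mu(v)\cdot\La\mu(v)$ is constant modulo $v^3$. The foliation is regular at $\mu$, so $\mu(v)$ has the same 2-jet as a regular parametrization of the leaf. Also, $t(v)=T+O(v^3)$. It follows that $E(v)=g+O(v^3)$. By \eqref{eq:shift}, $\dot\omega(T)=\dot\omega(0)$, which contradicts Lemma \ref{lem:second}. Hence $\nu'(0)\ne0$ and $\phi_{xxx}\ne0$.

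It remains to check that $Aw(T)=A\dot m(T)$ is nonzero. If it were zero, then $A\dot m(0)=-RA\dot m(T)=0$ by Lemma \ref{lem:mid}. This would give $\dot\omega(T)=\dot\omega(0)=0$, again contradicting Lemma \ref{lem:second}. By \eqref{eq:morin} and \eqref{eq:dJ}, the point is an ordinary cusp.

\paragraph{Case 3.} Let $\mu$ be a multiple of $e_j$, so that $T_\mu\E$ is the plane $\Pi$ spanned by the other two basis vectors. We have $\La\mu=\rho A\mu$, where $\rho=\lambda_j/a_j$ is nonzero by Lemma \ref{lem:jac}(b). For any curve $\mu(v)$ in $\E$ through $\mu$,
\begin{equation}\label{eq:hess}
\nu'(0)=w\cdot\La w+\La m\cdot m_{vv}=w\cdot(\La-\rho A)w .
\end{equation}
In particular, the last expression does not depend on $t$. The form $\La-\rho A$ on $\Pi$ is diagonal, with the nonzero entries $d_l/a_j$ and $-d_i/a_j$.

On $\Pi$ we have $w(t)=e^{tL}w(0)$ and $\Ad_{\g(t)}^\top=e^{tL_0}$, where
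$$
Lw=\La w\times A\mu+\La\mu\times Aw,\qquad L_0w=\La w\times A\mu .
$$
By Lemma \ref{lem:jac}(c), the kernel of $d\Exp$ is that of $e^{TL}-e^{TL_0}$.

Suppose that the multiplicity is two. Then $\Ad_g^\top=e^{TL}$ on $\Pi$, so $\Ad_g^\top$ preserves the form $\La-\rho A$ on $\Pi$. It also preserves $\La$, and therefore it preserves $A$ on $\Pi$. As it fixes $\mu$, we conclude that $g\in Z$.

So let the multiplicity be one. The $2\times2$ matrices $L$ and $L_0$ are off-diagonal, so they anticommute with $S=\diag(1,-1)$. Put $p=T/2$ and $Y=e^{-pL_0}e^{pL}$. The equation of the kernel is
$$
(Y-SYS)\,w(p)=0 .
$$
The matrix $Y-SYS$ is off-diagonal and has rank one. Hence $w(p)$ lies on a coordinate axis, and it is normal to a coordinate plane that contains $\mu$. Evaluating \eqref{eq:hess} at $t=p$ gives $\nu'(0)\ne0$. By \eqref{eq:crit}, $\phi_{xx}=0$ and $\phi_{xxx}\ne0$.

Finally, suppose that $Aw(T)=0$. Then the metric is sub-Riemannian, and both $w(T)$ and $w(0)=\pm Sw(T)$ are multiples of $e_3$. So $e_3$ is an eigenvector of $e^{TL}$ and of $e^{TL_0}$, with the same eigenvalue. It is not an eigenvector of $L$ or of $L_0$, since $Le_3=L_0e_3=\lambda_3e_3\times A\mu$. The exponential of a $2\times2$ matrix is a linear combination of that matrix and the identity. Hence both exponentials are scalar, and they are equal. This means multiplicity two, a contradiction. Thus $Aw(T)\neq0$, and the point is an ordinary cusp. \qed

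\section{Proof of Theorem \ref{thm:two}}\label{sec:pftwo}

Here $\La=I$, the matrices $\Ad_g$ are rotations, and $\E$ is an ellipsoid.

\subsection{The conjugate times come in pairs}

The following argument is modeled on the oscillation theorem for Hill's equation \cite{MW}. Fix $\mu\in\E$. To a variation $w$ we associate the vector
$$
z=\Ad_\g w=w(0)+\mu\times\sigma ,
$$
and we denote by $u$ its projection to the plane $\mu^\perp$. Since $w$ is tangent to $\E$ at $m$, it is not parallel to $m$. So $u\neq0$, and we get linear maps $X(t):u(0)\mapsto u(t)$ of the plane $\mu^\perp$. By Lemma \ref{lem:jac}(c), the kernel of $d\Exp$ at $(\mu,T)$ is identified with the space of fixed vectors of $X(T)$.

\begin{lemma}\label{lem:turn}
The maps $X(t)$ preserve area. The polar angle $\theta$ of $u(t)$ satisfies
\begin{equation}\label{eq:turn}
\dot\theta=|\mu|\,\frac{w\cdot Aw}{|u|^2}\ \ge\ |\mu|\min_ia_i .
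\end{equation}
\end{lemma}

\begin{proof}
For two variations, $\det(\mu,z,\tilde z)=\det(m,w,\tilde w)$. As in the proof of Proposition \ref{prop:infl}, the derivative of this function is $-\det(f(m),w,\tilde w)$. It vanishes, since the three vectors are tangent to $\E$. Next,
$$
\det(\mu,z,\dot z)=(\mu\times z)\cdot(\mu\times\dot\sigma)=|\mu|^2\,z\cdot\dot\sigma=|\mu|^2\,w\cdot Aw .
$$
This gives the equality in \eqref{eq:turn}. The inequality follows from $|u|\le|w|$.
\end{proof}

Let $\Delta(t,\theta_0)=\theta(t)-\theta_0$ be the turning angle of a vector with initial angle $\theta_0$. Let $\Delta_+(t)$ and $\Delta_-(t)$ be its maximum and minimum over $\theta_0$. These functions are continuous in $(\mu,t)$, and they increase strictly from $0$ to $\infty$. The map $\theta_0\mapsto\theta(t)$ is increasing and commutes with translation by $\pi$, so $\Delta_+-\Delta_-<\pi$.

Since $X(t)$ preserves area,
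$$
\frac{\partial\Delta}{\partial\theta_0}=\frac{|u(0)|^2}{|u(t)|^2}-1 .
$$
Unless $X(t)$ is a rotation, exactly two lines keep their length under $X(t)$. The only critical points of $\Delta$ are therefore its maxima and minima. A vector is fixed by $X(T)$ if and only if it keeps its length and turns by a multiple of $2\pi$. Hence the conjugate times are given by
\begin{equation}\label{eq:times}
\Delta_+(T_{2k-1})=2\pi k,\qquad\Delta_-(T_{2k})=2\pi k .
\end{equation}
The multiplicity is two exactly when these two times coincide.

It follows that the $T_n$ are finite and continuous, and that $T_{2k-1}\le T_{2k}<T_{2k+1}$. If $T_{2k-1}<T_{2k}$ held everywhere, the kernels along $\Sigma_{2k-1}$ would form a continuous line field on the sphere $\E$. This is impossible, and part (1) is proved.

\subsection{The three cuspidal curves}

It is now convenient to measure time from the midpoint of a geodesic segment. Fix $i$, and let $R$ be the reflection in the plane $m_i=0$. For a point $\xi\in\E$ with $\xi_i=0$, let $m(t)$ be the solution with $m(0)=\xi$. Let $w(t)$ be the solution of the linearized equation with $w(0)=e_i$. Then
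$$
m(-t)=Rm(t),\qquad w(-t)=-Rw(t),\qquad \nu=\xi\cdot e_i=0 .
$$
In particular, $|u|=|w|$ is an even function of $t$, and so is $w\cdot Aw$. By \eqref{eq:turn}, the variation $w$ lies in the kernel for the segment $[-p,p]$ if and only if
\begin{equation}\label{eq:psi}
|\xi|\int_0^p\frac{w\cdot Aw}{|w|^2}\,dt=k\pi
\end{equation}
for some integer $k\ge1$. The vector $u$ then turns by $2\pi k$ along the segment.

For each $k$, equation \eqref{eq:psi} has a unique solution $p=p_k(\xi)$, and it is analytic in $\xi$. Define
$$
C_{i,k}=\bigl\{\bigl(m(-p_k(\xi)),\,2p_k(\xi)\bigr)\ :\ \xi\in\E,\ \xi_i=0\bigr\}.
$$
The map $(\mu,T)\mapsto(m(T/2),T)$ is an analytic diffeomorphism, and it takes $C_{i,k}$ to a graph over an ellipse. So $C_{i,k}$ is a closed analytic curve. By \eqref{eq:times}, it lies in $\Sigma_{2k-1}\cup\Sigma_{2k}$.

At each point of $C_{i,k}$ the kernel contains a vector tangent to the foliation. By Theorem \ref{thm:one}, outside $\Exp^{-1}(Z)$ these points are ordinary cusps or hyperbolic umbilics.

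Conversely, take a point of $\Sigma_{2k-1}\cup\Sigma_{2k}$ outside $\Exp^{-1}(Z)$ that is not a fold. By Lemma \ref{lem:mid} and Case 3, its midpoint momentum lies in a coordinate plane, and the kernel contains a variation that is normal to this plane at the midpoint. So the point lies on some $C_{i,k'}$. Different pairs of sheets are disjoint, hence $k'=k$. This proves part (2).

For part (3), let $\iota$ be the map that changes the sign of the coordinate $q_i$ of a quaternion. It reverses products, and it acts as $R$ on $\fg$. Let $\g$ be the geodesic with $\g(0)=1$ and momentum $m(t)$ as above. The curve $t\mapsto\iota(\g(-t))^{-1}$ solves the same equation \eqref{eq:euler} as $\g$, so it equals $\g$. Therefore the endpoint
$$
\g(-p)^{-1}\g(p)=\iota(\g(p))\,\g(p)
$$
is fixed by $\iota$, that is, it satisfies $q_i=0$.

Finally, a closed leaf encircles a coordinate axis. It crosses each of the two coordinate planes through this axis twice, and it misses the third plane. Each of these four points $\xi$ gives one point of $C_{1,k}\cup C_{2,k}\cup C_{3,k}$ over the leaf, and there are no others. \qed

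\begin{remark}
If $\xi$ is not steady, then $w$ is a multiple of $\dot m$, and $u$ is a multiple of $\Ad_\g\dot m=\mu\times\omega$. The curve $\omega(t)$ in the plane $\mu\cdot\omega=1$ is Poinsot's \emph{herpolhode}. Equation \eqref{eq:psi} says that the herpolhode closes up after $k$ turns about the axis of the angular momentum.
\end{remark}

\section{Miscellanea}\label{sec:misc}

We end with three complements and some questions.

\subsection{Four inflection points}

Proposition \ref{prop:infl} gives an exact analogue, for the Euler equation, of the four-cusp conjecture of \cite{BST}.

\begin{prop}
Let $A$ be positive definite. Consider the section of $\E$ by a plane through the origin on which $\La$ is not proportional to $A$. Its image under the Euler flow at any time $T>0$ has exactly four inflection points. They are non-degenerate, and they are the images of the points where the section is tangent to the foliation.
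\end{prop}

\begin{proof}
Here $D(0,v)\equiv0$, so $D(T,v)=3\nu(v)Q(v)$, with $Q>0$. The function $2\nu$ is the derivative of a non-constant quadratic form along a central ellipse. It has exactly four zeros, all simple.
\end{proof}

\subsection{The exceptional points}\label{sec:foci}

\begin{prop}
Let the metric be triaxial. If $\Exp(\mu,T)=g\in Z$, then $\Exp(\cdot,T)$ takes the whole leaf through $\mu$ to $g$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:Z}, $R=\Ad_g$ is a sign matrix, and $\det R=1$. Since $m(T)=R\mu$, we have $m(t+T)=Rm(t)$. The curves $\g(t+T)$ and $\g(t)g$ then solve the same equation \eqref{eq:euler} and agree at $t=0$. Hence $\g(t)^{-1}\g(t+T)=g$ for all $t$.
\end{proof}

So, if $\mu$ is not steady, a curve is collapsed to a point, which does not happen at a swallowtail or an elliptic umbilic. If $\mu$ is steady and the multiplicity is one, the argument of Case 3 still gives an ordinary cusp. If $\mu$ is steady and the multiplicity is two, then $\kappa\equiv0$ by \eqref{eq:cubic}. Thus swallowtails and elliptic umbilics are absent over $Z$ as well.

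Such focusing occurs for every triaxial top. Let $\tau$ be the period of a closed leaf. Then $\Ad_{\g(\tau)}$ is a rotation about $\mu$, through the angle by which the vector $\Ad_\g\dot m$ has turned. This angle depends continuously on the leaf. By \eqref{eq:turn}, it tends to infinity as the leaf approaches the separatrix. So $\g(\tau)=\pm1$ for infinitely many leaves.

\subsection{Metrics with rotational symmetry}

Lemma \ref{lem:jac} and Propositions \ref{prop:infl} and \ref{prop:order} do not use triaxiality. Hence the following holds for \emph{every} left-invariant Riemannian or contact sub-Riemannian metric on a three-dimensional unimodular group. A conjugate point of multiplicity one is a fold if and only if its kernel is not tangent to the foliation. This includes the axisymmetric tops of \cite{BF} and the Heisenberg group.

\subsection{Some questions}

Each pair of caustics of the top has points of multiplicity two, but we have not counted them. The evolute of an ellipsoid has four. For which moments of inertia and which $k$ is the number still four, and when are the unfoldings at these points versal?

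Our proof uses that $\det\Ad_g=1$ and that the Casimir function $m\cdot\La m$ is quadratic. Do swallowtails appear on three-dimensional groups that are not unimodular? One may ask the same about the integrable tops on $SO(n)$, $n\ge4$, where a formula like \eqref{eq:cubic} would have to involve several integrals.

\end{document}
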